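\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ttz}{Theorem}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}

\title[Semistable fibrations with five or six singular fibres]
{A short proof of the Tan--Tu--Zamora theorem on semistable fibrations
with five or six singular fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semistable fibration $X\to\PP^1$ of genus at least $2$ has at least six
singular fibres if $X$ is not birationally ruled, and at least seven if $X$ is
of general type. We deduce both facts from one Chern class computation for a
rank two subsheaf of the logarithmic cotangent bundle. The proof treats all
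genera at once and uses no variations of Hodge structure or Higgs bundles. Its
one substantial ingredient is a classical inequality of Miyaoka, whose short
proof is included.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface and $f\colon X\to\PP^1$ a
relatively minimal fibration with general fibre $F$ of genus $g\ge2$. Except in
\S\ref{sec:lower}, we assume that $f$ is \emph{semistable}: its singular fibres
are reduced nodal curves. Let $s$ be their number.

\begin{ttz}[Tan--Tu--Zamora {\cite[Theorem 0.1]{TTZ}}]
Assume that $f$ is non-trivial.
\begin{enumerate}
\item If $s=5$, then $X$ is birationally rational or ruled.
\item If $s=6$ and $g\le4$, then $X$ is not of general type.
\item If $s=6$, $g=5$ and $X$ is of general type, then its minimal model $S$
has $K_S^2=1$, $p_g=2$, $q=0$, and $f$ comes from a pencil on $S$ with five
simple base points.
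\end{enumerate}
\end{ttz}

We prove the following stronger statement.

\begin{theorem}\label{thm:main}
Suppose that $X$ is not birationally ruled, and let $\pi\colon X\to S$ be its
minimal model. Then
\[
s\ge6\qquad\text{and}\qquad K_S^2\le(s-6)\,\pi^*K_S\cdot F .
\]
In particular, $s\ge7$ if $X$ is of general type.
\end{theorem}

This gives (1), and it gives (2) in every genus. It also gives (3), by showing
that the case described there does not occur. The bounds $6$ and $7$ are
attained \cite[\S4]{TTZ}.

\subsection*{Previous proofs}
The proof in \cite{TTZ} rests on Tan's strict canonical class inequality and
its refinement \cite{Tan}. These come from ramified base changes and Miyaoka's
inequality for surfaces with quotient singularities. The proof then goes genus
by genus, using the inequalities of Cornalba--Harris--Xiao, Noether and Debarre
and counting nodes and components of fibres.

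The bound $s\ge7$ for surfaces of general type was conjectured in \cite{TTZ}.
After partial results \cite{Zam,HCZ}, Lu, Tan and Zuo \cite{LTZ} proved it in
two ways. Their first proof combines \cite{TTZ} with M\"oller's
characterization of Teichm\"uller curves. Their second is, to my knowledge, the
shortest previous route to the theorem above, and it also gives
$K_S^2\le(s-6)(2g-2)$. It is a quick deduction from the Viehweg--Zuo Arakelov
inequality \cite{VZ}, which bounds the slopes of subsheaves of
$f_*\omega_{X/\PP^1}^{\otimes k}$ by $k(s-2)/2$. The difficulty lies in that
inequality. Its proof compares the Kodaira--Spencer map of $f$ with the
logarithmic Higgs bundle of an auxiliary family of cyclic covers, and uses the
semistability of Higgs bundles coming from variations of Hodge structure.
Recently Hu, L\"u and Zuo \cite{HLZ} analysed the case of equality and showed
that $\kappa(X)\ge1$ already forces $s\ge7$.

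\subsection*{What is new}
The bounds on $s$ are thus known. The contribution of this note is the proof,
and in particular Proposition~\ref{prop:key}. The inequality in
Theorem~\ref{thm:main} also sharpens that of \cite{LTZ} slightly, since
$\pi^*K_S\cdot F\le2g-2$.

The idea is as follows. Miyaoka's inequality for the full logarithmic cotangent
bundle gives the canonical class inequality of Vojta \cite{Voj}, which here
reads $K_X^2\le(s-6)K_X\cdot F$. This says little, because the exceptional
curves of $\pi$ can make $K_X^2$ very negative. But Miyaoka's inequality also
holds for subsheaves, and a suitable subsheaf allows us to \emph{subtract an
effective divisor from $K_X$ on both sides}. Subtracting the exceptional curves
gives $s\ge7$, and subtracting almost all of them gives $s\ge6$.

Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}, and Miyaoka's inequality
in \S\ref{sec:miyaoka}. Together these sections use only standard facts:
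minimal models, resolution of singularities of surfaces, Riemann--Roch, Serre
duality and Stokes' theorem. Section~\ref{sec:compl} is not needed for the main
theorem. It gives short proofs of the Hu--L\"u--Zuo bound and of the second
theorem of \cite{TTZ}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

A \emph{log surface} $(Y,\Delta)$ is a smooth projective surface with a reduced
curve having at worst nodes. A \emph{cover} of it is a log surface
$(Y',\Delta')$ with a surjective morphism $p\colon Y'\to Y$, not necessarily
finite, such that $\Delta'=p^{-1}(\Delta)_{\rm red}$. We use three elementary
facts.

\begin{itemize}
\item[(a)] Every finite extension of $\CC(Y)$ is the function field of a cover:
normalize and resolve.
\item[(b)] Every effective $\QQ$-divisor $Z$ becomes integral on some cover.
Indeed, choose $k\geq1$ with $kZ$ integral, and adjoin $k$-th roots of its
equations on a finite Zariski open covering of $Y$.
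\item[(c)] If $E\subset\Omega^1_Y(\log\Delta)$ is locally free, then pull-back
of forms embeds $p^*E$ in $\Omega^1_{Y'}(\log\Delta')$. Pull-back preserves
nefness, and multiplies intersection numbers and $c_2$ by $\deg p$.
\end{itemize}

\begin{lemma}[Miyaoka's inequality]\label{lem:miyaoka}
Let $(Y,\Delta)$ be a log surface and $E\subset\Omega^1_Y(\log\Delta)$ a
locally free subsheaf of rank two with $c_1(E)$ nef and $c_2(E)\ge0$. Then
$c_1(E)^2\le3c_2(E)$.
\end{lemma}

\begin{proposition}\label{prop:key}
Let $n\ge\max(s,2)$ be an integer, let $Z$ be an effective $\QQ$-divisor on
$X$, and put $Q=K_X-Z$. If $Q+nF$ is nef, then
\[
Q^2\le(n-6)\,Q\cdot F .
\]
\end{proposition}

\begin{proof}
Let $\Sigma\subset\PP^1$ consist of $n$ points including all critical values of
$f$, and put $D=f^*\Sigma$. Off $D$ the map $f$ is a submersion. Near a point
of $D$ it is given in local coordinates by $t=x$ or $t=xy$, so $dt/t$ is part
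of a basis of $\Omega^1_X(\log D)$. Hence $f^*\Omega^1_{\PP^1}(\log\Sigma)$ is
a subbundle of $\Omega^1_X(\log D)$. The latter has determinant $K_X+nF$, so we
get an exact sequence
\[
0\longrightarrow\OO_X\bigl((n-2)F\bigr)\longrightarrow\Omega^1_X(\log D)
\longrightarrow\OO_X(K_X+2F)\longrightarrow0 .
\]
Pull it back to a cover $p\colon(Y,\Delta)\to(X,D)$ on which $p^*Z$ is
integral. Let
\[
E\subset p^*\Omega^1_X(\log D)\subset\Omega^1_Y(\log\Delta)
\]
be the preimage of the subsheaf $\OO_Y\bigl(p^*(K_X+2F)-p^*Z\bigr)$ of the
quotient. Then $E$ is an extension of the line bundle $p^*(Q+2F)$ by the line
bundle $(n-2)p^*F$. So it is locally free, and
\[
c_1(E)=p^*(Q+nF),\qquad c_2(E)=(\deg p)(n-2)\,Q\cdot F .
\]
Here $c_1(E)$ is nef, and $c_2(E)\ge0$ because $Q\cdot F=(Q+nF)\cdot F\ge0$.
Lemma~\ref{lem:miyaoka} gives
\[
Q^2+2n\,Q\cdot F\le3(n-2)\,Q\cdot F. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
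Write $K_X=P+R$, where $P=\pi^*K_S$ is nef and $R$ is effective and contracted
by $\pi$.

The divisor $R+F$ is nef. Indeed, an irreducible curve $C$ with $R\cdot C<0$ is
a component of $R$, so $C^2<0$ and $K_X\cdot C=R\cdot C<0$. Thus $C$ is a
$(-1)$-curve and $R\cdot C=-1$, while $F\cdot C\ge1$ by relative minimality.

Let $n\ge\max(s,2)$, and let $\varepsilon\in[0,1]$ be rational. Then
$P+\varepsilon R+nF$ is nef, so Proposition~\ref{prop:key} applies to
$Z=(1-\varepsilon)R$ and gives
\begin{equation}\label{eq:main}
K_S^2+\varepsilon^2R^2\le(n-6)\,(P+\varepsilon R)\cdot F .
\end{equation}

Suppose that $s\le5$, and take $n=5$. We have $K_S^2\ge0$ and
$(P+\varepsilon R)\cdot F\ge\varepsilon K_X\cdot F=\varepsilon(2g-2)$. So
\eqref{eq:main} gives $\varepsilon^2R^2\le-\varepsilon(2g-2)$, which is false
for small $\varepsilon>0$. Hence $s\ge6$.

Now take $n=s$ and $\varepsilon=0$ to get $K_S^2\le(s-6)P\cdot F$. If $X$ is of
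general type, then $K_S^2>0$, so $s\ge7$.
\end{proof}

\section{Proof of Miyaoka's inequality}\label{sec:miyaoka}

This section is classical, and is included so that the proof is complete. The
argument is Miyaoka's \cite{Mi77}; for logarithmic versions see
\cite{Sak,Mi84}. Step 1 is a case of a theorem of Deligne \cite{Del}, and
Step 2 is Bogomolov's lemma \cite{Bog}. Put $H=c_1(E)$ and $c=c_2(E)$.

\medskip\noindent
\emph{Step 1. On a log surface, every global logarithmic $1$-form $\omega$ is
closed.}

The residue of $\omega$ is a holomorphic function on the normalization of
$\Delta$, hence locally constant. So locally $\omega$ is the sum of a
holomorphic form and $a\,dx/x+b\,dy/y$, with $a,b$ constant. Therefore
$d\omega$ extends to a holomorphic $2$-form $\alpha$ on $Y$, and
$\partial\omega=\alpha$ as currents. Then
$\int_Y\alpha\wedge\bar\alpha=\int_Y\omega\wedge\partial\bar\alpha=0$, so
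$\alpha=0$.

\medskip\noindent
\emph{Step 2. No invertible subsheaf $N\subset\Omega^1_Y(\log\Delta)$ is big.}

Otherwise some $N^{\otimes k}$ has sections $\sigma_0,\sigma_1,\sigma_2$ with
$\sigma_1/\sigma_0$ and $\sigma_2/\sigma_0$ algebraically independent. By (a),
on some cover the $\sigma_i$ become $k$-th powers of rational sections of
$p^*N$, which are then regular. These are nonzero logarithmic forms $\omega$,
$u\omega$, $v\omega$, with $u,v$ algebraically independent rational functions.
By Step 1, $du\wedge\omega=dv\wedge\omega=0$. Hence $du\wedge dv=0$, a
contradiction.

\medskip\noindent
\emph{Step 3. Every invertible subsheaf $N\subset E$ satisfies $N\cdot H\le c$.}

Since $H$ is nef, we may replace $N$ by its saturation, which is again
invertible. The corresponding section of $E(-N)$ then has finitely many zeros,
so
\[
0\le c_2\bigl(E(-N)\bigr)=c-N\cdot H+N^2 .
\]
If $N\cdot H>c$, then $N^2>0$ and $N\cdot H>0$. By Riemann--Roch $N$ is then
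big, contrary to Step 2.

\medskip\noindent
\emph{Step 4. If $M$ is a divisor, $m\ge1$, and $(\Sym^mE)(-M)$ has a nonzero
section $\sigma$, then $M\cdot H\le mc$.}

At the generic point, $\sigma$ is a binary form of degree $m$ over $\CC(Y)$. On
some cover $p$ it splits into linear factors. These span saturated invertible
subsheaves $N_1,\dots,N_m$ of $p^*E$. Outside a finite set,
$N_1\otimes\dots\otimes N_m$ is a subbundle of $\Sym^mp^*E$, and it contains
the image of $p^*\OO_Y(M)$ under $p^*\sigma$. So $\sum N_i-p^*M$ is linearly
equivalent to an effective divisor. Step 3, applied to $p^*E$, gives
\[
(\deg p)\,M\cdot H\le\sum_i N_i\cdot p^*H\le(\deg p)\,mc .
\]

\medskip\noindent
\emph{Step 5. Conclusion.}

Suppose that $H^2>3c$, and put $V_k=(\Sym^{3k}E)(-kH)$ for $k\geq1$. Since
$E^\vee\cong E(-H)$, its Serre dual is $(\Sym^{3k}E)(K_Y-2kH)$. For large $k$,
both $kH\cdot H$ and $(2kH-K_Y)\cdot H$ exceed $3kc$. By Step 4,
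$h^0(V_k)=h^2(V_k)=0$, so $\chi(V_k)\le0$.

On the other hand, let $\xi_1,\xi_2$ be the Chern roots of $E$, so that
$(\xi_1-\xi_2)^2=H^2-4c$. The Chern roots of $V_k$ are
$\frac k2H+(i-\frac{3k}2)(\xi_1-\xi_2)$ for $0\le i\le3k$. By Riemann--Roch,
$\chi(V_k)$ is half the sum of their squares, up to $O(k^2)$. Thus
\[
\chi(V_k)=\tfrac38k^3H^2+\tfrac98k^3(H^2-4c)+O(k^2)
=\tfrac32k^3(H^2-3c)+O(k^2),
\]
which is positive for large $k$. This contradiction proves
Lemma~\ref{lem:miyaoka}. \qed

\section{Two complements}\label{sec:compl}

When $\kappa(X)\ge0$ we keep the notation $K_X=P+R$.

\subsection{Kodaira dimension one}
The same bundle also yields the bound of Hu, L\"u and Zuo. As in Tan's proof of
strictness \cite{Tan}, we slightly lower the weight of a singular fibre. If $Z$
passes through the nodes of that fibre, no correction term appears.

\begin{theorem}[\cite{HLZ}]
If $\kappa(X)\ge1$, then $s\ge7$.
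\end{theorem}

\begin{proof}
First, $P\cdot F>0$. Otherwise, since $P$ is nef and not numerically trivial,
the Hodge index theorem gives $P\equiv\lambda F$ with $\lambda>0$. Then
$0=P^2=P\cdot K_X=\lambda(2g-2)$, which is absurd.

We know that $s\ge6$. Fix a singular fibre $F_1$. Since $h^0(kP)$ is unbounded,
for some $k\geq1$ there is $W\in|kP|$ passing through all nodes of $F_1$. Put
$Z=R+\frac1{2k}W$, so that $Q=K_X-Z\equiv\frac12P$. Construct $p\colon Y\to X$
and $E$ as in Proposition~\ref{prop:key}, with $n=s$. Let $\Gamma$ be the nodal
curve $p^{-1}(F_1)_{\rm red}$.

We claim that the residue along $F_1$ pulls back to a surjection
$E\to\OO_\Gamma$. This is clear over the smooth points of $F_1$, since $E$
contains $dt/t$. Near a point above a node $t=xy$, the bundle $E$ has basis
$(dt/t,\ z\,dx/x)$, where $z$ is a local equation of $p^*Z$. The residues along
the branches $x=0$ and $y=0$ send this basis to $(1,z)$ and $(1,0)$
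respectively. They agree on the preimage of the node, because $z$ vanishes
there. A continuous function on a nodal curve that is holomorphic on each
branch is holomorphic, so the two maps glue. This proves the claim.

Choose a rational $\eta\in(0,1]$ with $\eta\,p^*F_1\le\Gamma$, and a cover
$q\colon Y'\to Y$ on which $G=\eta\,q^*p^*F_1$ is integral. Since
$G\le q^*\Gamma$, we obtain a surjection $q^*E\to\OO_G$. Its kernel $E'$ is
locally free, with total Chern class $c(q^*E)(1-G)$. Hence
\[
c_1(E')\equiv q^*p^*\bigl(Q+(s-\eta)F\bigr),\qquad
c_2(E')=\deg(p\circ q)\,(s-\eta-2)\,Q\cdot F .
\]
Lemma~\ref{lem:miyaoka} applies and gives $0\le Q^2\le(s-\eta-6)\,Q\cdot F$.
As $Q\cdot F>0$, we get $s\ge6+\eta$.
\end{proof}

\subsection{The lower bounds for $K_f^2$}\label{sec:lower}
The second theorem of \cite{TTZ} is used there to prove the first. We did not
need it, but it too has a short proof, which avoids Reider's theorem. Put
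$K_f=K_X+2F$.

\begin{theorem}[{\cite[Theorem 0.2]{TTZ}}]
Let $f\colon X\to\PP^1$ be relatively minimal of genus $g\ge2$ and not locally
trivial, but not necessarily semistable. Then
\[
K_f^2\ge
\begin{cases}
4g-4&\text{if }\kappa(X)=-\infty,\\
6g-6&\text{if }\kappa(X)=0,\\
6g-5&\text{if }\kappa(X)=1,\\
6g-6+\frac12\Bigl(K_S^2+\sqrt{K_S^2(K_S^2+8g-8)}\Bigr)&\text{if }\kappa(X)=2.
\end{cases}
\]
\end{theorem}

\begin{proof}
As in \cite{TTZ}, put $A=K_X+F$. Since $h^2(A)=h^0(-F)=0$, we have
\[
h^0(A)\ge\chi(\OO_X)+g-1=\deg f_*\omega_{X/\PP^1}.
\]
This degree is positive for every relatively minimal fibration of genus at
least $2$ that is not locally trivial \cite[III.18]{BHPV}. So $A$ is effective.
An irreducible curve $C$ with $A\cdot C<0$ would therefore have $C^2<0$ and
$K_X\cdot C<-F\cdot C\le0$. It would be a $(-1)$-curve with $F\cdot C=0$, which
is excluded. Hence $A$ is nef, and $K_f^2-(4g-4)=A^2\ge0$.

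Now let $\kappa(X)\ge0$, and put $w=K_f^2-(6g-6)=K_X\cdot A$. Then
$w\ge P\cdot A\ge0$ and $A^2=w+2g-2>0$. If $\kappa(X)=1$, then $P\not\equiv0$,
so the Hodge index theorem gives $P\cdot A>0$ and thus $w\ge1$. If
$\kappa(X)=2$, it gives
\[
w^2\ge(P\cdot A)^2\ge P^2A^2=K_S^2\,(w+2g-2).
\]
Solving for $w\ge0$ yields the last bound.
\end{proof}

\end{document}
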